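\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1 | #2 \rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Dirac operators with arbitrarily many domain walls]{Sharp tight-binding estimates for Dirac operators with arbitrarily many domain walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spectrum near zero of a one-dimensional Dirac operator whose mass has many domain walls. For a fixed number of identical walls of unit asymptotic mass at equal distances $2\delta$, Lu, Watson and Weinstein approximated the near-zero eigenvalues by those of a tridiagonal matrix, with error $O(e^{-4\delta})$.

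We allow any number of well-separated walls, with different profiles and unrelated spacings. The positive near-zero eigenvalues $E_k$ of the Dirac operator and the positive eigenvalues $\epsilon_k$ of an explicit tridiagonal matrix satisfy
$-C\epsilon_k^3\le E_k-\epsilon_k\le \frac12\epsilon_k^3\log(1/\epsilon_k)+C\epsilon_k^3$,
where $C$ is independent of $k$, of the number of walls and of the spacings. The constant $\frac12$ is sharp, and no other local choice of nearest-neighbour couplings removes the logarithm. The estimate extends to the spectra of infinite chains. For identical, equally spaced walls we find the next term of the eigenvalue expansion, which has order $\delta e^{-6\delta}$, and we obtain the eigenfunctions uniformly in the number of walls. The proofs use an exact formula for the inverse of the Dirac operator and a logarithmic inequality for tridiagonal matrices.
\end{abstract}

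\maketitle
\tableofcontents

\section{Introduction}

A change of sign in the mass $\kappa$ of the Dirac operator
\[
\D_\kappa=i\sigma_3\partial_x+\kappa(x)\sigma_1
\]
traps a state of zero energy \cite{JR}. Such a transition is called a \emph{domain wall}. Domain walls describe solitons in the Su--Schrieffer--Heeger (SSH) model \cite{SSH} and govern defect modes which bifurcate from Dirac points of periodic media \cite{FLW}. When several walls are present, their zero modes interact by tunnelling and produce a cluster of small eigenvalues.

Lu, Watson and Weinstein \cite[Theorems 2.2 and 2.3]{LWW} analysed this cluster for a fixed number $n$ of copies of one odd wall, placed at equal distances $2\delta$. Normalize $|\kappa|=1$ away from the walls. Under a spectral gap assumption on the single wall, they proved that a given interval $[-K,K]\subset(-1,1)$ contains exactly $n$ eigenvalues when $\delta$ is large. These agree up to $O(e^{-4\delta})$ with the eigenvalues of a tridiagonal matrix. They note that their method extends to unequal spacings, where they expect a complicated result \cite[Remark 2.5]{LWW}.

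An additive error does not resolve eigenvalues smaller than itself, and such eigenvalues are common. Four walls at successive distances $4\delta,2\delta,4\delta$ already produce a pair of size $e^{-6\delta}$. At fixed spacing, long chains produce arbitrarily small eigenvalues.

\medskip
\noindent\emph{Question: Does one tridiagonal matrix give every near-zero eigenvalue with small relative error, however many walls there are and however they are spaced? What is the best possible error?}
\medskip

We answer this question as follows.
\begin{enumerate}
\item[(a)] The inverse of $\D_\kappa$ is exactly the inverse of an explicit tridiagonal matrix $J$, plus a bounded operator which does not couple different domains. This gives a relative error bound for each small eigenvalue. The walls need not be far apart, and $\kappa$ need not settle to a constant between them (Theorem \ref{th:general}).
\item[(b)] For well-separated walls we find the optimal error, with its sharp leading constant, for finite and infinite chains (Theorem \ref{th:main} and Proposition \ref{prop:opt}).
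\item[(c)] For the chains of \cite{LWW} we compute the next term of the expansion, make the eigenvalue and eigenfunction estimates uniform in $n$, and replace $[-K,K]$ by the whole gap $(-1,1)$. Only this last step uses the spectral gap assumption (Theorem \ref{th:identical}).
\end{enumerate}
In the finite case, our main result reads:
\begin{quote}\it
Let $\kappa$ have $n$ well-separated walls, and let $E_1<E_2<\cdots$ and $\epsilon_1<\epsilon_2<\cdots$ be the positive eigenvalues of $\D_\kappa$ and of $J$. For all $k\le n/2$,
\[
-C\epsilon_k^3\le E_k-\epsilon_k\le\tfrac12\epsilon_k^3\log(1/\epsilon_k)+C\epsilon_k^3 .
\]
The constant $C$ and the required separation depend only on an $L^1$ bound for the wall profiles.
\end{quote}

We work with $\D_\kappa^{-1}$ because the smallest eigenvalues then become the largest, and a bounded perturbation changes them by a small relative amount. To leading order, the perturbation in (a) is a multiple of the matrix obtained from $J$ by replacing each entry $t_j$ by $t_j\log(1/t_j)$. The main estimate (Proposition \ref{prop:log}) bounds the expectation of this matrix in a state of energy $E$ by $E\log(1/E)+O(E)$, whatever the $t_j\in(0,1]$ are.

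The square of $\D_\kappa$ is a pair of Witten Laplacians. For a fixed Morse function, their small eigenvalues are known with multiplicative errors in the semiclassical limit \cite{BGK,HKN,Michel}. Closest to our setting is the work of Michel and Zworski \cite{MZ}, who use truncated ground states and a bidiagonal matrix for finitely many wells of equal depth on the line. Bovier and Faggionato \cite{BF} obtain relative errors for Sinai's walk with a bounded number of wells of separated depths. Tight-binding reductions with infinitely many wells appear in \cite{Carlsson,SW}; there the spectral error does not shrink with the individual eigenvalue. Recent papers on Dirac domain walls treat dispersive decay \cite{EKS} and a single slowly varying wall \cite{SuW}. We know of no earlier estimate of the form (b).

Several of our tools have precedents. The formula in (a) is a resolvent formula of Krein type; see \cite{CMP} for the link between Dirac operators cut at a discrete set and Jacobi matrices. Passing from $\D_\kappa$ to $J$ amounts to replacing a Krein string by a Stieltjes string \cite{KK}. Approximating a Volterra operator by a finite rank operator attached to a partition is the method of \cite{EEH}, and Dirac operators are compared through their inverses in \cite{VV}. The logarithmic estimate uses the near-additivity of $x\log|x|$, as do the estimates of \cite{KP,RW}.

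\subsection{Notation}
Let $\HH=L^2(\R;\mathbb C^2)$ and $\HH^1=H^1(\R;\mathbb C^2)$. Inner products are antilinear in the first slot. The mass $\kappa$ is always real and bounded, so $\D_\kappa$ is self-adjoint with domain $\HH^1$. Its spectrum is symmetric because it anticommutes with $\sigma_2$. Its eigenvalues are simple because the Wronskian of two eigenfunctions with the same eigenvalue is constant and integrable. We put
\[
W(x)=\int_0^x\kappa(y)\,dy,\qquad \e_\pm=\frac1{\sqrt2}\begin{pmatrix}1\\ \pm i\end{pmatrix},\qquad s_j=(-1)^{j-1}.
\]
Writing $\psi=\psi_+\e_++\psi_-\e_-$, we have
\begin{equation}\label{eq:comp}
(\D_\kappa\psi)_{-s}=i(\partial_x+s\kappa)\psi_s,\qquad s=\pm .
\end{equation}

The \emph{chain matrix} with entries $b_j$ is the symmetric tridiagonal matrix with zero diagonal and $(j,j+1)$ entry $b_j$. If it has size $n$ and all $b_j>0$, its spectrum is simple and symmetric, so it has $\lfloor n/2\rfloor$ positive eigenvalues.

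\section{Statement of results}\label{sec:results}

\subsection{The matrix $J$ and general masses}
Let $(x_j)$ be increasing points with $\inf_j(x_{j+1}-x_j)>0$. The index set is $\{1,\dots,n\}$ with $n\ge2$, or $\{1,2,\dots\}$, or $\mathbb Z$. Put $x_0=-\infty$ if there is a first point and $x_{n+1}=\infty$ if there is a last one. The intervals $I_j=(x_j,x_{j+1})$, including the unbounded ones, are the \emph{domains}. We think of $\kappa$ as having sign $s_j$ on $I_j$. The opposite pattern is covered by $\sigma_3\D_\kappa\sigma_3=\D_{-\kappa}$. On $L^2(I_j)$ define
\begin{equation}\label{eq:G}
(G_jf)(x)=\int_{x_j}^x e^{-s_j(W(x)-W(y))}f(y)\,dy .
\end{equation}

\begin{assumption}[Gapped domains]\label{as:rho}
$\rho:=\sup_j\|G_j\|<\infty$.
\end{assumption}

By Young's inequality, this holds with $\rho\le e^Q/m$ whenever $m>0$ and
\begin{equation}\label{eq:drift}
s_j(W(x)-W(y))\ge m(x-y)-Q\qquad\text{for all $j$ and all $y<x$ in $I_j$}.
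\end{equation}
Define
\begin{equation}\label{eq:modes}
N_j=\int_{x_{j-1}}^{x_{j+1}}e^{-2s_jW}dx,\qquad
\phi_j=\frac{e^{-s_jW}}{\sqrt{N_j}}\,1_{(x_{j-1},x_{j+1})},\qquad
\alpha_j=(-i)^j\phi_j\e_{s_j}.
\end{equation}
The integrals over unbounded domains converge, as one sees by applying $G_n$ or $G_0^*$ to the indicator of a bounded interval. The $\alpha_j$ are orthonormal: neighbours have orthogonal spinors, and all other pairs have essentially disjoint supports. Thus $\Phi w=\sum_jw_j\alpha_j$ is an isometry from $\ell^2$ into $\HH$.

For each bounded domain put
\begin{equation}\label{eq:ta}
t_j=(N_jN_{j+1})^{-1/2},\qquad
a_j=\int_{x_j}^{x_{j+1}}\!\!\int_{x_j}^x e^{-2s_j(W(x)-W(y))}\,dy\,dx .
\end{equation}
Let $J$ and $S$ be the chain matrices with entries $t_j$ and $-a_jt_j$, respectively. Since $\phi_j\phi_{j+1}=t_j$ on $I_j$, we have $t_j\le1/|I_j|$, and $J$ is bounded. For a finite chain, $\epsilon_k$ is the $k$th smallest positive eigenvalue of $J$, and $E_k$ is that of $\D_\kappa$.

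\begin{theorem}\label{th:general}
Suppose that Assumption \ref{as:rho} holds.
\begin{enumerate}
\item We have $\ker\D_\kappa=\Phi\ker J$, and for all non-real $z$,
\[
\|(\D_\kappa-z)^{-1}-\Phi(J-z)^{-1}\Phi^*\|\le\rho\,|z|^2/|\operatorname{Im}z|^2 .
\]
\item If $\D_\kappa\psi=E\psi$ and $\|\psi\|=1$, there is $w\in\ell^2$ with $\|\psi-\Phi w\|\le\rho|E|$ and $\|(J-E)w\|\le\rho E^2$.
\item For $n$ points, the spectrum of $\D_\kappa$ in $(-1/\rho,1/\rho)$ consists of at most $n$ eigenvalues. If $\epsilon_k<1/(2\rho)$, then $E_k$ exists, lies in this interval, and satisfies
\begin{equation}\label{eq:recip}
\Big|\frac1{E_k}-\frac1{\epsilon_k}\Big|\le\rho,\qquad
0\le\frac1{E_k}-\mu_k\le\frac{\rho^2}{\mu_k-\rho}.
\end{equation}
Here $\mu_k$ is the $k$th largest eigenvalue of $J^{-1}+S$, compressed to $(\ker J)^\perp$.
\end{enumerate}
\end{theorem}

\subsection{Well-separated walls and the optimal error}
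We now consider masses close to $\pm1$ away from the walls. Any other value $\pm\kappa_\infty$ reduces to this one by rescaling $x$.

\begin{definition}[Chain of walls]\label{def:chain}
Let $(z_j)$ be points as above. We call $\kappa$ a \emph{$(Q,\delta)$-chain with walls $z_j$} if on every domain, bounded or not,
\[
z_{j+1}-z_j\ge2\delta,\qquad\int_{z_j}^{z_{j+1}}|\kappa(x)-s_j|\,dx\le Q .
\]
\end{definition}

No symmetry, regularity or spectral assumption is made on the individual walls. The definition locates a wall only up to a bounded shift, and we use this freedom to choose the points $x_j$.

\begin{definition}[Balanced points]\label{def:bal}
If $j$ is even, or is the first or last index, put $x_j=z_j$. Otherwise let $x_j\in(z_{j-1},z_{j+1})$ solve
\begin{equation}\label{eq:bal}
\int_{z_{j-1}}^{z_{j+1}}\!\!\int_{x_j}^x e^{2W(y)-2W(x)}\,dy\,dx=\frac12\int_{z_{j-1}}^{z_{j+1}}\kappa(x)\,dx ,
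\end{equation}
where the inner integral is oriented.
\end{definition}

For large $\delta$ the solution exists, is unique, and lies within a bounded distance of $z_j$ (Proposition \ref{prop:bal}). Each entry $t_j$ then depends only on the mass in at most five consecutive domains.

\begin{theorem}\label{th:main}
There are $\delta_0$ and $C$, depending only on $Q$, with the following property. Let $\kappa$ be a $(Q,\delta)$-chain with $\delta\ge\delta_0$, and build $J$ from the balanced points.
\begin{enumerate}
\item If there are $n$ walls, the spectrum of $\D_\kappa$ in $(-e^{-Q},e^{-Q})$ consists of exactly $n$ simple eigenvalues. For each $k\le n/2$, the pair $(E,\epsilon)=(E_k,\epsilon_k)$ satisfies
\begin{equation}\label{eq:main}
-C\epsilon^3\le E-\epsilon\le\frac12\,\epsilon^3\log\frac1\epsilon+C\epsilon^3 .
\end{equation}
\item Suppose that there are infinitely many walls. For every positive $\epsilon\in\sigma(J)$ there is $E\in\sigma(\D_\kappa)$ satisfying \eqref{eq:main}. For every $E\in\sigma(\D_\kappa)\cap(0,e^{-Q})$ there is a positive $\epsilon\in\sigma(J)$ satisfying \eqref{eq:main}.
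\end{enumerate}
\end{theorem}

\begin{remark}
Definition \ref{def:chain} requires the two bulk masses to have equal modulus, and we do not prove \eqref{eq:main} without this. Theorem \ref{th:general} does cover unequal masses. Its last bound still gives a cubic error, $E_k=\mu_k^{-1}+O(\rho^2\epsilon_k^3)$ for $\epsilon_k\le1/(3\rho)$, but through a matrix which is no longer tridiagonal.
\end{remark}

\subsection{Identical walls}
Let $\kappa_\star$ be bounded and odd, with $\kappa_\star(x)=1$ for $x\ge r_\star>0$. Take $z_1<\dots<z_n$ with $z_{j+1}-z_j=2\delta_j$ and $\delta:=\min_j\delta_j\ge r_\star$. Define
\begin{equation}\label{eq:glue}
\kappa(x)=s_j\kappa_\star(x-z_j)\quad\text{when $z_j$ is the wall nearest to $x$}.
\end{equation}
Put $W_\star(x)=\int_0^x\kappa_\star$ and
\[
m_\star=\int_\R e^{-2W_\star}dx,\qquad
\alpha_j^\star=\frac{(-i)^j}{\sqrt{m_\star}}\,e^{-W_\star(x-z_j)}\e_{s_j},\qquad
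t_j^\star=\frac{e^{-2W_\star(\delta_j)}}{m_\star}.
\]
Let $J^\star$ be the chain matrix with entries $t_j^\star$, and let $\epsilon^\star_k$ be its $k$th smallest positive eigenvalue. For equal spacings, $\alpha_j^\star$ and $J^\star$ are the shifted zero modes and the matrix $M_0(\delta)$ of \cite{LWW}, up to phases.

\begin{theorem}\label{th:identical}
Let $\kappa$ be given by \eqref{eq:glue}. All constants below depend only on $\kappa_\star$ and $r_\star$; in particular they are independent of $n$.
\begin{enumerate}
\item For $\delta\ge\delta_0$ and all $k\le n/2$,
\[
-Ce^{-4\delta}\le\frac{E_k}{\epsilon_k^\star}-1\le\frac12(\epsilon_k^\star)^2\log\frac1{\epsilon_k^\star}+Ce^{-4\delta}.
\]
In particular $E_k=\epsilon_k^\star\,(1+O(\delta e^{-4\delta}))$.
\item Suppose that all $\delta_j$ equal $\delta\ge\delta_0$. Put $t=t_j^\star$ and $\theta_l=l\pi/(n+1)$. The near-zero eigenvalues $\mathcal E_1>\dots>\mathcal E_n$ and their normalized eigenfunctions, with suitable phases, satisfy
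\begin{align}
\mathcal E_l&=2t\cos\theta_l\,\big(1+4\delta t^2\cos^2\theta_l+O(t^2)\big),\label{eq:El}\\
\psi_l&=\sqrt{\frac2{n+1}}\,\sum_{j=1}^n\sin(j\theta_l)\,\alpha_j^\star+O_\HH(t).\label{eq:psil}
\end{align}
\item Suppose, as in \cite{LWW}, that $0$ is the only point of $\sigma(\D_{\kappa_\star})$ in $(-1,1)$. Then for every $\delta\ge r_\star$ the operator $\D_\kappa$ has at most $n$ eigenvalues in $(-1,1)$. For $\delta\ge\delta_0$ it has exactly $n$.
\end{enumerate}
\end{theorem}

These chains show that Theorem \ref{th:main} is optimal.

\begin{proposition}\label{prop:opt}
Consider the equally spaced chains \eqref{eq:glue}.
\begin{enumerate}
\item The ratio $(E_1-\epsilon_1)/(\epsilon_1^3\log(1/\epsilon_1))$ tends to $\frac12$ as $\delta\to\infty$ with $n$ fixed. It tends to $0$ as $n\to\infty$ with $\delta\ge\delta_0$ fixed.
\item Fix $\delta$ sufficiently large, and let $t',t''>0$ be arbitrary. Let $J_n'$ be $n\times n$ chain matrices with positive entries which, with $o(n)$ exceptions, equal $t'$ for odd $j$ and $t''$ for even $j$. For every large $n$ there is $k\le n/2$ such that the $k$th smallest positive eigenvalue $\epsilon_k'$ of $J_n'$ satisfies
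\[
|E_k-\epsilon_k'|\ge\tfrac1{240}\,E_k^3\log(1/E_k).
\]
\end{enumerate}
\end{proposition}

Part (2) applies to every translation-invariant rule which computes the entries from the mass in a bounded number of nearby domains.

\section{Proof of Theorem \ref{th:general} on general masses}\label{sec:general}

Define $R$ on $\HH$, separately on each domain $I_j$, by
\[
(Rf)_{s_j}=-iG_jf_{-s_j},\qquad (Rf)_{-s_j}=iG_j^*f_{s_j}.
\]
It is self-adjoint and $\|R\|=\rho$. The reduction to $J$ rests on the following statement, proved in Appendix \ref{ap:exact}.

\begin{proposition}[Exact reduction]\label{prop:exact}
Let $\psi,f\in\HH$. Then $\psi\in\HH^1$ and $\D_\kappa\psi=f$ if and only if there is $w\in\ell^2$ with
\begin{equation}\label{eq:exact}
\psi=\Phi w+Rf,\qquad Jw=\Phi^*f .
\end{equation}
\end{proposition}

The operator $R$ preserves each domain and exchanges the two spinor components. Hence $\Phi^*R^{2q}\Phi$ is diagonal, and $\Phi^*R^{2q+1}\Phi$ is the chain matrix with entries
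\begin{equation}\label{eq:odd}
\ip{\alpha_j}{R^{2q+1}\alpha_{j+1}}=-\ip{\phi_j}{G_j(G_j^*G_j)^q\phi_{j+1}}_{L^2(I_j)}\le0 .
\end{equation}
Since $\phi_j(x)\phi_{j+1}(y)=t_je^{-s_j(W(x)-W(y))}$ for $x,y\in I_j$, the case $q=0$ gives
\begin{equation}\label{eq:S}
\Phi^*R\Phi=S .
\end{equation}

Taking $f=0$ in \eqref{eq:exact} shows that $\ker\D_\kappa=\Phi\ker J$. Let $\Pi$ be the orthogonal projection onto $\HH'=(\ker\D_\kappa)^\perp$. On $\HH'$ put
\[
K=\D_\kappa^{-1},\qquad K_0=\Phi J^{-1}\Phi^*,\qquad B=\Pi R\Pi,
\]
where $J$ is inverted on $(\ker J)^\perp$. These operators are self-adjoint, and $\|B\|\le\rho$. For infinite chains $K$ and $K_0$ may be unbounded.

\begin{corollary}\label{cor:exact}
\begin{enumerate}
\item $K=K_0+B$, with equal domains.
\item For real $|E|<1/\rho$, the matrix $M(E)=J-E\Phi^*(1-ER)^{-1}\Phi$ is tridiagonal. The map $w\mapsto(1-ER)^{-1}\Phi w$ is a bijection from $\ker M(E)$ onto $\ker(\D_\kappa-E)$.
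\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:exact}, $f\in\Ran\D_\kappa$ exactly when $\Phi^*f\in\Ran J$. Applying $\Pi$ to the first equation gives (1). For (2), put $f=E\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
On $\ker\D_\kappa$ both operators in part (1) equal $-1/z$. On $\HH'$ they equal $-z^{-1}-z^{-2}(X-z^{-1})^{-1}$, with $X=K$ and $X=K_0$ respectively. By the resolvent identity, their difference has norm at most $\rho|z|^{-2}|\operatorname{Im}z^{-1}|^{-2}$. This proves (1).

For (2), take $f=E\psi$ in \eqref{eq:exact}. Then $\psi-\Phi w=ER\psi$ and $(J-E)w=E^2\Phi^*R\psi$.

For (3), let $p=\lfloor n/2\rfloor$, and let $\lambda_k(\cdot)$ denote the $k$th max--min value, counted from the top. We have $\lambda_k(K_0)=1/\epsilon_k$ for $k\le p$, $\lambda_{p+1}(K_0)=0$, and $|\lambda_k(K)-\lambda_k(K_0)|\le\rho$. So the spectrum of $K$ above $\rho$ consists of at most $p$ eigenvalues. Symmetry and $\dim\ker J=n-2p$ give the count. If $\epsilon_k<1/(2\rho)$, then $\lambda_k(K)>\rho$. Hence $\lambda_k(K)=1/E_k$, which gives the first bound in \eqref{eq:recip}.

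By \eqref{eq:S}, $\mu_k$ is the $k$th largest eigenvalue of the compression of $K$ to $\Phi(\ker J)^\perp$. Thus $\rho<1/\epsilon_k-\rho\le\mu_k\le\lambda_k(K)$. Write $\psi\in\HH'$ as $u+v$, with $u\in\Phi(\ker J)^\perp$ and $v\perp\Ran\Phi$, so that $K_0v=0$. If $u$ is orthogonal to the first $k-1$ eigenvectors of the compression, then
\[
\ip\psi{K\psi}\le\mu_k\|u\|^2+2\rho\|u\|\|v\|+\rho\|v\|^2
\le\Big(\mu_k+\frac{\rho^2}{\mu_k-\rho}\Big)\|u\|^2+\mu_k\|v\|^2 .
\]
The min--max principle gives the remaining bound.
\end{proof}

\section{Proof of Theorem \ref{th:main} on the optimal error (strategy)}\label{sec:main}

We follow the spectrum of $K_\tau=K_0+\tau B$ from $\tau=0$ to $\tau=1$. Its velocity is an expectation of $R$, which we shall show to be far smaller than $\rho$. Constants in this section depend only on $Q$. The next three statements are proved in Appendix \ref{ap:key}. Put
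\[
m_j=N_je^{2s_jW(x_j)},\qquad h_j=s_j\int_{I_j}\kappa\,dx,\qquad\text{so that}\quad t_j=\frac{e^{-h_j}}{\sqrt{m_jm_{j+1}}} .
\]

\begin{lemma}\label{lem:local}
Let $\kappa$ be a $(Q,\delta)$-chain with walls $x_j$ and $\delta\ge1$. Then $\rho\le e^Q$ and
\[
|\log m_j|\le C,\qquad \big|h_j-|I_j|\big|\le Q,\qquad |a_j-\tfrac12h_j|\le C,\qquad\|J\|\le Ce^{-2\delta}.
\]
\end{lemma}

Let $L$ be the chain matrix with entries $t_j\log(1/t_j)$.

\begin{proposition}\label{prop:bal}
For $\delta\ge\delta_0$ the balanced points exist, are unique, and satisfy $|x_j-z_j|\le C$. For these points $\rho\le C$, $\|J\|\le Ce^{-2\delta}$, and
\begin{equation}\label{eq:dec}
S=-\tfrac12L-VJ-JV
\end{equation}
with a real diagonal matrix $V$ of norm at most $C$.
\end{proposition}

\begin{proposition}[Logarithmic estimate]\label{prop:log}
Let $J$ be any finite or infinite chain matrix with entries $0<t_j\le1$. Let $0<E\le1$ and $\Lambda=\log(1/E)$. For every $w\in\ell^2$,
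\[
\dist\big(\ip w{Lw},\,[0,E\Lambda\|w\|^2]\big)\le3E\|w\|^2+(2+\Lambda)\|w\|\,\|(J-E)w\| .
\]
\end{proposition}

We now use the balanced points and take $\delta_0$ so large that $\|J\|\le1$.

\begin{corollary}\label{cor:speed}
Let $\lambda\ge1$, and let $\psi$ be a unit vector in the domain of $K_0$ with $\|(K_0-\lambda)\psi\|\le1+\rho$. Then
\[
\ip\psi{B\psi}\in\Omega(\lambda):=\Big[-\frac{\log\lambda}{2\lambda}-\frac C\lambda,\ \frac C\lambda\Big].
\]
\end{corollary}

\begin{proof}
Put $E=1/\lambda$ and $w=EJ^{-1}\Phi^*\psi$. Then $\Phi w=EK_0\psi$ and $(J-E)w=E\Phi^*(\psi-\Phi w)$. Therefore
\begin{equation}\label{eq:w}
\|\psi-\Phi w\|\le CE,\qquad\|(J-E)w\|\le CE^2,\qquad\ip\psi{B\psi}=\ip w{Sw}+O(E).
\end{equation}
In particular $\|w\|=1+O(E)$ and $\|Jw\|\le CE$. By \eqref{eq:dec}, $\ip\psi{B\psi}=-\frac12\ip w{Lw}+O(E)$. Apply Proposition \ref{prop:log} and use $E^2\Lambda\le E$.
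\end{proof}

It is enough to prove the assertions of Theorem \ref{th:main} with \eqref{eq:main} replaced by
\begin{equation}\label{eq:goal}
\omega:=1/E-1/\epsilon\in\Omega(1/\epsilon).
\end{equation}
Indeed, $\epsilon\le Ce^{-2\delta}$, so \eqref{eq:goal} gives $E-\epsilon=-\epsilon^2\omega/(1+\epsilon\omega)=-\epsilon^2\omega+O(\epsilon^3)$. Note also that a bounded change of a large $\lambda$ only affects the constant $C$ in $\Omega(\lambda)$.

\subsection{Finite chains}\label{sec:finite}
The count follows from Theorem \ref{th:general}(3) and Lemma \ref{lem:local}, applied with the points $z_j$.

Return to the balanced points. The function $\lambda(\tau)=\lambda_k(K_\tau)$ is Lipschitz and stays within $\rho$ of $1/\epsilon_k\ge e^{2\delta}/C$. For large $\delta_0$ it exceeds $\rho$, so it is a discrete eigenvalue of $K_\tau$. By analytic perturbation theory \cite[Chapter VII]{Kato}, for almost every $\tau$ we have $\lambda'(\tau)=\ip\psi{B\psi}$ for a corresponding unit eigenvector $\psi$. As $\|(K_0-\lambda(\tau))\psi\|\le\rho$, Corollary \ref{cor:speed} applies. Integration over $[0,1]$ gives \eqref{eq:goal}.

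\subsection{Infinite chains}
We replace the derivative by small steps. Let $\tau\in[0,1]$, let $\lambda\in\sigma(K_\tau)$ with $\lambda\ge1$, and let $|\Delta|\le1/(2\rho)$. We claim that
\begin{equation}\label{eq:step}
\dist\big(\lambda+\Delta\nu,\ \sigma(K_{\tau+\Delta})\big)\le2\rho^2\Delta^2
\quad\text{for some }\nu\in\Omega(\lambda)\cap[-\rho,\rho].
\end{equation}

Let $P$ be the spectral projection of $K_\tau$ for $[\lambda-1,\lambda+1]$. By Corollary \ref{cor:speed}, the numerical range of $PBP$ on $\Ran P$ lies in the interval $\Omega(\lambda)\cap[-\rho,\rho]$. Subtract the midpoint of this interval from $PBP$, and recall that a self-adjoint perturbation moves the spectrum by at most its norm. It follows that $K_\tau+\Delta PBP$ on $\Ran P$ has a spectral point $\tilde\lambda=\lambda+\Delta\nu$ with $\nu$ in this interval.

Let $\psi\in\Ran P$ run through a sequence of unit approximate eigenvectors for $\tilde\lambda$. Since $|\tilde\lambda-\lambda|\le\frac12$, we may invert $K_\tau-\tilde\lambda$ on $\Ran(1-P)$ and put
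\[
\zeta=-\Delta(K_\tau-\tilde\lambda)^{-1}(1-P)B\psi .
\]
Then $\zeta\perp\psi$, $\|\zeta\|\le2\rho|\Delta|$, and $(K_{\tau+\Delta}-\tilde\lambda)(\psi+\zeta)=\Delta B\zeta+o(1)$. This proves \eqref{eq:step}.

Given a positive $\epsilon\in\sigma(J)$, start from $1/\epsilon\in\sigma(K_0)$ and take $N$ steps with $\Delta=1/N$. All intermediate points stay within $\rho+2\rho^2/N$ of the first, and the errors sum to at most $2\rho^2/N$. Letting $N\to\infty$ gives $1/E\in\sigma(K)$ satisfying \eqref{eq:goal}.

Conversely, let $E\in\sigma(\D_\kappa)\cap(0,e^{-Q})$. Corollary \ref{cor:exact}(1) and Lemma \ref{lem:local}, applied with the points $z_j$, put $1/E$ within $e^Q$ of the set $\{0\}\cup\{|\lambda|\ge e^{2\delta}/C\}$. Since $1/E>e^Q$, we get $1/E\ge e^{2\delta}/C-e^Q$, which is large. We may therefore run the same steps from $\tau=1$ with $\Delta=-1/N$. This gives $1/\epsilon\in\sigma(K_0)$ satisfying \eqref{eq:goal}, and Theorem \ref{th:main} is proved. \qed

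\section{The case of identical walls}\label{sec:identical}

The mass \eqref{eq:glue} is a $(Q,\delta)$-chain with $Q=2\int_0^\infty|\kappa_\star-1|$.

\subsection{Proof of Theorem \ref{th:identical}: eigenvalues}
Use the balanced points. For $|x-z_j|\le2\delta-C$ we have
\[
e^{-2s_j(W(x)-W(z_j))}1_{(x_{j-1},x_{j+1})}(x)=e^{-2W_\star(x-z_j)},
\]
and both sides are at most $Ce^{-2|x-z_j|}$ everywhere. Integration gives
\begin{equation}\label{eq:N}
N_j=m_\star e^{-2s_jW(z_j)}\big(1+O(e^{-4\delta})\big).
\end{equation}
Also $s_j(W(z_{j+1})-W(z_j))=2W_\star(\delta_j)$. Hence $J=\Gamma J^\star\Gamma$ with $\Gamma$ diagonal and $\|\Gamma-1\|\le Ce^{-4\delta}$. By Ostrowski's theorem \cite[Theorem 4.5.9]{HJ}, $\epsilon_k/\epsilon_k^\star$ lies between the extreme eigenvalues of $\Gamma^2$. Thus $\epsilon_k=\epsilon_k^\star(1+O(e^{-4\delta}))$. Part (1) follows from \eqref{eq:main} and $\epsilon_k\le Ce^{-2\delta}$.

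Now let the spacings be equal, and take $x_j=z_j$. The restrictions of $s_j\kappa$ to the bounded domains are translates of each other. So $h_j=h$ and $a_j=a$ do not depend on $j$, and $a=\delta+O(1)$ by Lemma \ref{lem:local}. The two sides of \eqref{eq:bal} are $a_j-a_{j-1}$ and $\frac12(h_j-h_{j-1})$, so these points are the balanced ones. Moreover $S=-aJ$.

Since $\delta/\lambda(\tau)\le C$, \eqref{eq:w} now gives $\lambda'(\tau)=-(\delta+O(1))/\lambda(\tau)$ in Section \ref{sec:finite}. Integrating, we obtain
\begin{equation}\label{eq:next}
E_k=\epsilon_k+(\delta+O(1))\,\epsilon_k^3 .
\end{equation}
The eigenvalues of $J^\star$ are $2t\cos\theta_l$, and $\epsilon_k=\epsilon_k^\star(1+O(t^2))$. Together with the symmetry of the spectrum, this proves \eqref{eq:El}.

Part (3) follows from Theorem \ref{th:general}(3), Lemma \ref{lem:local} and the next statement, proved in Appendix \ref{ap:gap}. The resulting count is a Dirac analogue of the subadditivity of the number of bound states for fragmented Schr\"odinger potentials \cite{AKM}.

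\begin{proposition}\label{prop:gap}
Under the hypothesis of Theorem \ref{th:identical}(3), the points $x_j=z_j$ give $\rho\le1$ for all spacings with $\delta\ge r_\star$.
\end{proposition}

\subsection{Proof of Theorem \ref{th:identical}: eigenfunctions}
Let the spacings again be equal. On $(-1/\rho,1/\rho)$ we have $M'(E)=-\Phi^*(1-ER)^{-2}\Phi<0$. Each ordered eigenvalue of $M(E)$ is therefore strictly decreasing and vanishes at most once. By Corollary \ref{cor:exact}(2), $M(E)$ is singular at each of $\mathcal E_1>\dots>\mathcal E_n$. It follows that $0$ is the $l$th largest eigenvalue of $M(\mathcal E_l)$.

Fix $E=\mathcal E_l=O(t)$ and put $\widetilde M=\diag(\sqrt{m_j})\,M(E)\diag(\sqrt{m_j})$. Expand $(1-ER)^{-1}$ in powers of $E$. By \eqref{eq:odd} and translation, all entries $\widetilde M_{j,j+1}$ equal one number $\beta\ge e^{-h}=m_\star t$. By \eqref{eq:N}, the diagonal entries are
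\[
-Em_j\ip{\alpha_j}{(1-E^2R^2)^{-1}\alpha_j}=-E\,(m_\star+O(t^2)),
\]
and by translation they coincide for $1<j<n$. Thus $\widetilde M=\beta(T-\xi)$ for a real $\xi$, where $T$ is the chain matrix with entries $1$, modified by real corner entries $T_{11}=\eta$ and $T_{nn}=\eta'$ of size $O(t^2)$. By Sylvester's law of inertia, $\xi$ is the $l$th largest eigenvalue of $T$.

Put $\varphi_\eta(\theta)=-\arg(1-\eta e^{i\theta})$. This function vanishes at $0$ and $\pi$, and both it and its derivative are $O(t^2)$. The sequence $c_j=\sin(j\theta+\varphi_\eta(\theta))$ satisfies $c_{j-1}+c_{j+1}=2c_j\cos\theta$ and $c_0=\eta c_1$. It satisfies $c_{n+1}=\eta'c_n$ when
\[
(n+1)\theta+\varphi_\eta(\theta)+\varphi_{\eta'}(\theta)\in\pi\mathbb Z .
\]
The left side increases from $0$ to $(n+1)\pi$ on $[0,\pi]$. The values $\pi,\dots,n\pi$ therefore give all eigenvalues $2\cos\theta$ of $T$, in decreasing order. For the value $l\pi$ we have $|\theta-\theta_l|\le Ct^2/(n+1)$, so $c_j=\sin(j\theta_l)+O(t^2)$.

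The kernel of $M(E)$ is spanned by $(\sqrt{m_j}\,c_j)$, and $\sum_j\sin^2(j\theta_l)=(n+1)/2$. Since $(1-ER)^{-1}=1+O(t)$, Corollary \ref{cor:exact}(2) gives \eqref{eq:psil} with $\alpha_j$ in place of $\alpha_j^\star$. Finally,
\[
|\alpha_j(x)-\alpha_j^\star(x)|\le C\big(t^2+1_{\{|x-z_j|\ge2\delta-r_\star\}}\big)e^{-|x-z_j|}.
\]
Both the integral over $x$ and the sum over $j$ of the right side are $O(t)$. Schur's test gives $\|\sum_jw_j(\alpha_j-\alpha_j^\star)\|\le Ct\|w\|$, and \eqref{eq:psil} follows. \qed

\subsection{Proof of Proposition \ref{prop:opt}}
Part (1) follows from \eqref{eq:next}, since $\log(1/\epsilon_1)=2\delta+\log n+O(1)$.

For (2), let $0<b<\frac12$, $k=\lfloor bn\rfloor$ and $Y=\sin^2(\pi b)$. After deleting a row and column if $n$ is odd, $J'_n$ differs by a matrix of rank $o(n)$ from the ring with alternating entries $t',t''$. The eigenvalues of that ring are $\pm|t'+t''e^{iq}|$, with $q$ equally spaced on the circle. Interlacing gives, as $n\to\infty$,
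\[
(\epsilon_k')^2=(t'-t'')^2+4t't''Y+o(1).
\]
On the other hand, \eqref{eq:El} gives
\[
E_k^2=4t^2Y+32\delta t^4Y^2+O(t^4)+o(1).
\]
The second difference of $E_k^2-(\epsilon_k')^2$ over $Y=\frac14,\frac12,\frac34$ is therefore $4\delta t^4+O(t^4)+o(1)$.

Take $\delta$ large and then $n$ large. One of the three indices satisfies $|E_k^2-(\epsilon'_k)^2|\ge\delta t^4/2$, and all three satisfy $t/2\le E_k\le2t$. Considering the cases $\epsilon_k'\le3t$ and $\epsilon_k'>3t$, we get $|E_k-\epsilon_k'|\ge\delta t^3/10$. Since $E_k^3\log(1/E_k)\le24\delta t^3$, the claim follows. \qed

\appendix

\section{Proof of Proposition \ref{prop:exact}}\label{ap:exact}

Let $\psi\in\HH^1$ and $f=\D_\kappa\psi$. On $I_j$ we have $(\partial_x+s_j\kappa)G_jg=g$ and $(\partial_x-s_j\kappa)G_j^*g=-g$. By \eqref{eq:comp}, $\psi-Rf$ solves the homogeneous equation on each domain. Its $\e_s$-component is therefore a multiple of $e^{-sW}$ there.

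The component $(Rf)_{s_j}$ tends to zero at $x_j$ from both sides, and $\psi$ is continuous. So the multiples of $e^{-s_jW}$ on $I_{j-1}$ and $I_j$ agree. On an unbounded domain adjacent to $x_j$, the other component is a multiple of $e^{s_jW}$. This function is not square integrable there, because its reciprocal is. That component must therefore vanish. Hence
\[
\psi-Rf=\sum_jw_j\alpha_j,\qquad \psi_{s_j}(x_j)=(-i)^jw_j\phi_j(x_j),
\]
and $w\in\ell^2$ by orthonormality. Using $\phi_j'=-s_j\kappa\phi_j$ on $(x_{j-1},x_{j+1})$ and $\phi_j\phi_{j+1}=t_j$ on $I_j$, we find
\begin{align*}
\ip{\alpha_j}f&=i^{j+1}\int_{x_{j-1}}^{x_{j+1}}\phi_j\,(\partial_x-s_j\kappa)\psi_{-s_j}\,dx\\
&=i^{j+1}\big[\phi_j\psi_{-s_j}\big]_{x_{j-1}}^{x_{j+1}}=t_jw_{j+1}+t_{j-1}w_{j-1}.
\end{align*}
Boundary values are taken from inside, and an infinite endpoint contributes zero. This proves \eqref{eq:exact}.

Conversely, suppose that $(\psi,f,w)$ satisfies \eqref{eq:exact}. Let $\tilde\psi\in\HH^1$ and $\tilde f=\D_\kappa\tilde\psi$, and let $\tilde w$ be given by the first part. Then
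\[
\ip\psi{\tilde f}=\ip w{J\tilde w}+\ip{Rf}{\tilde f}=\ip{Jw}{\tilde w}+\ip f{R\tilde f}=\ip f{\tilde\psi}.
\]
Since $\D_\kappa$ is self-adjoint, $\psi\in\HH^1$ and $\D_\kappa\psi=f$. \qed

\section{Proof of Theorem \ref{th:main} (the key estimates)}\label{ap:key}

\subsection{Proof of Lemma \ref{lem:local}}
For $y<x$ in $I_j$ we have
\[
|s_j(W(x)-W(y))-(x-y)|\le Q .
\]
This gives the bound on $h_j$ and, by \eqref{eq:drift}, the bound on $\rho$. It also gives $|s_j(W(x)-W(x_j))-|x-x_j||\le Q$ on $(x_{j-1},x_{j+1})$. The bounds on $m_j$ and $\|J\|$ follow.

To estimate $a_j$, put $g(x)=\int_{x_j}^xe^{-2s_j(W(x)-W(y))}dy$. Then $a_j=\int_{I_j}g$, $0\le g\le e^{2Q}/2$, and
\[
g'=1-2g-2(s_j\kappa-1)g .
\]
Integration over $I_j$ gives $\big|2a_j-|I_j|\big|\le e^{2Q}(\frac12+Q)$. \qed

\subsection{Proof of Proposition \ref{prop:bal}}
Put $d_j=a_j-\frac12h_j$ for each bounded domain. Fix an odd index $j$ which is neither first nor last. Let $F(\xi)$ be the left side of \eqref{eq:bal} minus the right side, with $x_j=\xi$. Splitting the integrals over $x$ at $\xi$ gives
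\[
F(\xi)=d_j-d_{j-1},
\]
where the right side is computed with the points $z_{j-1},\xi,z_{j+1}$. By Lemma \ref{lem:local} for the points $(z_j)$, we have $|F(z_j)|\le C$. By the same lemma and $W(\xi)-W(z_j)\ge-Q$,
\[
F'(\xi)=-e^{2W(\xi)}\int_{z_{j-1}}^{z_{j+1}}e^{-2W}dx\le-1/C\qquad\text{for }z_{j-1}<\xi<z_{j+1}.
\]
For large $\delta_0$, $F$ thus has a unique zero $x_j$, and $|x_j-z_j|\le C$.

Each domain has at most one endpoint moved. So $\kappa$ is a $(2Q+2C,\delta-C)$-chain with walls $x_j$. Lemma \ref{lem:local} applies to these points and bounds $\rho$, $\|J\|$, $d_j$ and $\log m_j$.

For even $j$ put $U_j=0$. For odd $j$, let $U_j$ be the value of $d$ on the bounded domains adjacent to $x_j$. This is well defined, because $d_{j-1}=d_j$ when there are two. Every bounded domain has exactly one endpoint of odd index, so $d_j=U_j+U_{j+1}$. With $V_j=U_j-\frac14\log m_j$ we obtain
\[
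a_j=\tfrac12\log(1/t_j)+V_j+V_{j+1}.
\]
Multiplying by $-t_j$ gives \eqref{eq:dec}. \qed

\subsection{Proof of Proposition \ref{prop:log}}
The matrices $J$ and $L$ are real and bounded. By continuity, by splitting into real and imaginary parts, and by the Cauchy--Schwarz inequality, it suffices to treat real $w$ of finite support. Terms with indices outside the index set are zero.

Let $y=Jw$ and $\chi(x)=x\log|x|$, with $\chi(0)=0$. The identity $\chi(tx)=t\chi(x)+xt\log t$ for $t>0$ and the symmetry of $J$ give
\begin{equation}\label{eq:ident}
\ip w{Lw}=\sum_j\Big(y_j\chi(w_j)-w_j\big[\chi(t_jw_{j+1})+\chi(t_{j-1}w_{j-1})\big]\Big).
\end{equation}
Since $\chi$ is odd, the terms with $w_jy_j=0$ vanish. For the other terms, the square bracket is the integral of $\chi'(x)=\log(e|x|)$ from $-t_{j-1}w_{j-1}$ to $t_jw_{j+1}$. It equals $y_j\log r_j$, where $\log r_j$ is the mean of $\log(e|x|)$ over this interval. Among intervals of length $|y_j|$, the one centred at zero has the smallest mean. Using also $t_j\le1$, we get
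\[
\tfrac12|y_j|\le r_j\le e\,(|w_{j-1}|+|w_{j+1}|).
\]
So \eqref{eq:ident} becomes
\[
\ip w{Lw}=\sum_{w_jy_j\ne0}w_jy_j\vartheta_j,\qquad \vartheta_j=\log\frac{|w_j|}{r_j}.
\]

Let $\vartheta_j^0$ be the point of $[0,\Lambda]$ nearest to $\vartheta_j$. From $\log x\le x/e$ we get
\[
\vartheta_j-\Lambda\le\frac{E|w_j|}{|y_j|},\qquad -\vartheta_j\le\frac{|w_{j-1}|+|w_{j+1}|}{|w_j|}.
\]
Replacing each $\vartheta_j$ by $\vartheta_j^0$ therefore changes the sum by at most
\[
E\|w\|^2+2\|w\|\|y\|\le3E\|w\|^2+2\|w\|\|(J-E)w\| .
\]
Replacing $y_j$ by $Ew_j$ then changes it by at most $\Lambda\|w\|\|(J-E)w\|$. What remains is $E\sum w_j^2\vartheta_j^0$, which lies in $[0,E\Lambda\|w\|^2]$. \qed

\section{Proof of Proposition \ref{prop:gap}}\label{ap:gap}

The kernel of $\D_{\kappa_\star}$ is spanned by the even function $e^{-W_\star}\e_+$. By hypothesis, $\|\D_{\kappa_\star}\psi\|\ge\|\psi\|$ therefore holds for $\psi=u\e_+$ with $u$ odd, and for $\psi=v\e_-$ with $v$ even. Put
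\[
q_d^\pm[u]=\int_0^d\big(|u'\pm\kappa_\star u|^2-|u|^2\big)\,dx .
\]
By parity, $q_\infty^+[u]\ge0$ for $u\in H^1(0,\infty)$ with $u(0)=0$, and $q_\infty^-[v]\ge0$ for all $v\in H^1(0,\infty)$.

Let $d\ge r_\star$. Extend $u\in H^1(0,d)$ by $u(d)e^{-\gamma(x-d)}$ for $x>d$. The extension contributes $(\gamma/2\mp1)|u(d)|^2$ to $q^\pm_\infty[u]$. Letting $\gamma\downarrow0$, we obtain
\begin{equation}\label{eq:half}
q_d^+[u]\ge|u(d)|^2\quad\text{if }u(0)=0,\qquad q_d^-[v]\ge-|v(d)|^2\quad\text{for all }v .
\end{equation}

On a bounded domain $I_j$, let $g=G_jf$. Then $g(z_j)=0$ and $f=g'+s_j\kappa g$. Put $u(x)=g(z_j+x)$ and $v(x)=g(z_{j+1}-x)$. By \eqref{eq:glue}, \eqref{eq:half} and $u(\delta_j)=v(\delta_j)$,
\[
\|f\|^2-\|g\|^2=q_{\delta_j}^+[u]+q_{\delta_j}^-[v]\ge0 .
\]
On the unbounded domains $G_j$ is bounded by \eqref{eq:drift}, so $g\in H^1$. The same difference then equals $q_\infty^+[u]\ge0$ on $I_n$ and $q_\infty^-[v]\ge0$ on $I_0$. Thus $\|G_j\|\le1$ for all $j$. \qed

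\end{document}
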